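\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\rk}{\mathrm{Rk}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\adj}{\operatorname{adj}}

\title{Long MSRD codes are linearized Reed--Solomon codes:\\ the MOSRD conjecture uniformly in the extension degree}
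\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we classify the long linear maximum sum-rank distance (MSRD) codes with square blocks, under hypotheses that do not depend on the block size. Let $m\geq 3$. We prove that every $\F_{q^m}$-linear MSRD code with at least $\max\{228,\, q/2+20\ln q\}$ blocks of size $m\times m$, and with dimension and codimension at least three, is a linearized Reed--Solomon code. For odd $q$, the term $q/2$ cannot be improved. As a consequence, the MSRD conjecture of Astore and Zullo and the MOSRD conjecture of Mart\'inez-Pe\~nas hold over every field with $q\geq 229$, for all $m\geq3$ and all dimensions. The main tool is a factorization theorem for pencils of Moore determinants, valid for all $q\geq3$ however large $m$ is.
\end{abstract}

\tableofcontents

\section{Introduction}

Reed--Solomon codes are expected to be essentially the longest MDS codes, and in most cases the only ones of their length. The first expectation is the MDS conjecture, proven by Ball over prime fields \cite{ball} and recently by Chen and Huang in even characteristic \cite{chen}. The second goes back to Segre's theorem on ovals \cite{segre}.

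Both questions arise again in the sum-rank metric. Linearized Reed--Solomon codes \cite{lrs} are $\F_{q^m}$-linear MSRD codes with up to $\ell=q-1$ blocks of size $m\times m$. Astore and Zullo \cite{astore} conjectured that, for $m\geq2$, no linear MSRD code has more such blocks, apart from exceptions in very small dimension or codimension. Mart\'inez-Pe\~nas \cite[Conj.~7.4]{osr} extended this to maximum ordered sum-rank distance (MOSRD) codes with $r$ rows, and proved it for $r\geq2$ and $m\geq3$ \cite[Th.~7.2]{osr}. For $m\geq3$, what remains is therefore the MSRD case $r=1$.

In that case, the known bounds come from counting. They give $\ell\leq 2q-3$ in general, and $\ell\leq q-1$ when the dimension or the codimension is at most $m$, see \cite{astore,byrne,osr}. The support distribution gives nothing further \cite{fan}. As for uniqueness, linearized Reed--Solomon codes have been described geometrically \cite{qrnc} and through their Frobenius twists \cite{hormann}, but we know of no result that recognizes them from their parameters alone.

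In this work, we answer both questions for all $m\geq3$, over all but finitely many fields. Our main result (Theorem~\ref{th_main}) is the following.
\begin{quote}\itshape
Let $m\geq3$, $\ell\geq\max\{228,\,q/2+20\ln q\}$ and $3\leq k\leq\ell m-3$. Then every $k$-dimensional $\F_{q^m}$-linear MSRD code with $\ell$ blocks of size $m\times m$ is a linearized Reed--Solomon code.
\end{quote}
In particular, $\ell\leq\max\{q-1,227\}$ for every $q$ (Corollary~\ref{cor_conj}). The classification starts at about half of the maximum length, and twisted codes show that it cannot start earlier (Remark~\ref{rem_sharp}). The constants are absolute. For instance, over $\F_{256}$ the conjecture is settled for all block sizes $m\geq3$ at once. We do not treat $m=2$, and the conjecture for $q<229$ is not settled here.

The uniformity in $m$ is the main difficulty. A standard way to obtain structure from rank conditions is to show that a variety without rational points must be reducible, as in the work on semifields and scattered polynomials \cite{bartoli,menichetti,nagy}. This relies on Weil-type estimates and needs $q$ to be large in terms of $m$. We replace those estimates by an exact count (Theorem~\ref{th_pencil}). It applies to the determinant of a block, seen as a multilinear form in the $m$ conjugates of the message.

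Some ingredients have earlier sources. These determinants encode principal minors of Dickson matrices, which were applied to linear sets in \cite{cmp,pepe}. In one variable they are minimal value set polynomials \cite{borges}, and our count starts from a Frobenius identity typical of that theory. The invariant $\Delta$ below is the Rayleigh difference, studied for determinants in \cite{vinzant}. Two-dimensional MSRD codes are the families of disjoint maximum scattered linear sets considered in \cite{santonastaso}.

The manuscript is organized as follows. Section~\ref{sec_prelim} gives a criterion for being a linearized Reed--Solomon code. Section~\ref{sec_pencils} proves the factorization theorem. In Section~\ref{sec_span}, we show that the block determinants of a $k$-dimensional code span a space of dimension only $k$. In Section~\ref{sec_curves}, we show that they lie on a rational curve if $3\leq k\leq5$. Section~\ref{sec_main} compares these curves across shortened codes and proves the main results. \\

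\textbf{Notation:} We write $[n]=\{1,\ldots,n\}$ and $[n]_q=(q^n-1)/(q-1)$. We set $\K=\F_{q^m}$, and denote by $\F$ its algebraic closure and by $\Nm$ its norm over $\F_q$. For a vector or matrix $A$, we write $A^{(j)}$ for its entrywise $q^j$th power. All codes are $\K$-linear. Throughout, $m\geq3$ and $q\geq3$.

\section{Shortened codes and linearized Reed--Solomon codes}\label{sec_prelim}

In this section, we fix the language of shortening and give a recognition criterion.

For $c=(c_1,\ldots,c_\ell)\in(\K^m)^\ell$, let $\ker c_i$ be the space of columns $u\in\F_q^m$ with $c_iu=0$. The rank of $c_i$ is $m-\dim\ker c_i$, and the weight of $c$ is the sum of these ranks. By Moore's determinant formula, if $c_i$ has rank $\rho$, then
\begin{equation}\label{eq_moore}
\text{any $\rho$ consecutive conjugates } c_i^{(j)},\ldots,c_i^{(j+\rho-1)} \text{ are linearly independent.}
\end{equation}
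A code $\C\subseteq(\K^m)^\ell$ of dimension $k$ is MSRD if
\begin{equation}\label{eq_msrd}
\sum_{i=1}^\ell\dim\ker c_i\leq k-1\quad\text{for all nonzero } c\in\C.
\end{equation}
The dual of an MSRD code is MSRD \cite[Th.~5]{supports}.

Let $\LL=(\LL_1,\ldots,\LL_\ell)$ be a tuple of subspaces of $\F_q^m$ with $\rk(\LL)=\sum_i\dim\LL_i\leq k$. We set
$$\C_\LL=\{c\in\C:\LL_i\subseteq\ker c_i\text{ for all }i\}\quad\text{and}\quad J(\LL)=\{i:\LL_i=0\}.$$
We say that $\LL$ \emph{avoids} a set $B$ if $B\subseteq J(\LL)$. If $u$ is a vector in a specified block, then $\LL+u$ is obtained by adjoining $u$ in that block, and $\C_u=\C_{0+u}$. If $\C$ is MSRD, then \eqref{eq_msrd} gives $\dim\C_\LL=k-\rk(\LL)$. It also shows that the projection of $\C_\LL$ to any set of blocks $J\subseteq J(\LL)$ is injective or surjective, and that the image $\C_\LL|_J$ is MSRD.

\begin{definition}[\textbf{Operators and defect}]
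An \emph{operator} is a map $X(c)=(a_1c_1^\sigma,\ldots,a_\ell c_\ell^\sigma)$, where $a_i\in\K^*$ and $\sigma$ generates ${\rm Gal}(\K/\F_q)$. Its \emph{norms} are the elements $\Nm(a_i)$. The \emph{defect} of a code is $\delta_X(\C)=\dim(\C+X\C)-\dim\C$. The operator restricted to a set of blocks is also denoted by $X$.
\end{definition}

\begin{definition}[\textbf{Linearized Reed--Solomon codes} \cite{lrs}]
A code is linearized Reed--Solomon (LRS) for $X$ if the norms of $X$ are distinct and the code is $\langle g,Xg,\ldots,X^{k-1}g\rangle$, where every $g_i$ has rank $m$.
\end{definition}

Distinct norms force $\ell\leq q-1$. Replacing $X$ by $X^{-1}$ or by a scalar multiple changes neither the defect nor the LRS property. Since $m\geq3$, we have $\sigma\neq\sigma^{-1}$. We fix one generator in each pair $\{\sigma,\sigma^{-1}\}$, and call $X$ \emph{normalized} if it uses a fixed one.

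The next lemma is a sum-rank version of the criterion for Gabidulin codes in \cite{marshall}.

\begin{lemma}[\textbf{Recognition}]\label{lem_rec}
Let $\C$ be MSRD with $k<\ell m$. Assume that the norms of $X$ are distinct, or that $k\leq\ell(m-1)$.
\begin{enumerate}
\item No nonzero subspace of $\C$ is stable under $X$.
\item If $k\geq2$ and $\delta_X(\C)\leq1$, then $\C$ is LRS for $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $X^m$ multiplies block $i$ by $\Nm(a_i)$. Hence a nonzero stable subspace contains one on which $X^m$ is a scalar $\Nm(a)$. By Hilbert's Theorem 90, the latter contains $c\neq0$ with $Xc=ac$. All blocks of $c$ have rank at most one, and $c_i=0$ unless $\Nm(a_i)=\Nm(a)$. Under either assumption, the weight of $c$ is less than $\ell m-k+1$. This proves Item 1.

Set $A_0=\C$ and $A_{j+1}=A_j\cap X^{-1}A_j$. Both $A_{j+1}$ and $X^{-1}A_{j+1}$ lie in $X^{-1}A_j$. So, by induction, $A_{j+1}$ has codimension at most one in $A_j$. Take a nonzero $g\in A_{k-1}$. The codewords $g,\ldots,X^{k-1}g$ are independent by Item 1. Each $\ker g_i$ is annihilated by all codewords, so it is zero. If $\Nm(a_i)=\Nm(a_j)$ with $i\neq j$, there are nonzero $u,v\in\F_q^m$ with $a_i(g_iu)^{\sigma-1}=a_j(g_jv)^{\sigma-1}$. Then the functionals $c_iu$ and $c_jv$ are proportional on $\C$, which contradicts $\dim\C_{0+u+v}=k-2$.
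\end{proof}

\begin{lemma}[\textbf{Gluing}]\label{lem_glue}
Let $\C$ be MSRD with $k<(\ell-2)m$. Assume that the norms of $X$ are distinct, or that $k\leq(\ell-2)(m-1)$. Let $i\neq j$. If deleting block $i$ gives a code of defect at most one, and so does deleting block $j$, then $\delta_X(\C)\leq1$.
\end{lemma}
\begin{proof}
Let $A$ be the space of $c\in\C$ such that $Xc$ agrees with some $c'\in\C$ outside $\{i,j\}$. The word $c'$ is unique, and $A\neq\C$ by Lemma~\ref{lem_rec}. The analogous spaces for $\{i\}$ and for $\{j\}$ lie in $A$ and have codimension at most one in $\C$. Hence both equal $A$, and $Xc=c'$ for all $c\in A$.
\end{proof}

\section{Block forms and their pencils}\label{sec_pencils}

In this section, we attach a multilinear form to each block, and we study the pencil spanned by two of them.

Let $\C$ be MSRD with $k\geq2$ and generator matrix $G=(G_1|\cdots|G_\ell)$. Let $x_0,\ldots,x_{m-1}$ be row vectors of $k$ variables each. Their indices, taken modulo $m$, are called \emph{sites}. A \emph{form} is a polynomial over $\F$ that is homogeneous linear in each $x_j$. Let $\phi$ raise coefficients to the $q$th power and replace each $x_j$ by $x_{j+1}$. A form is \emph{real} if it is fixed by $\phi$. Real forms that are dependent over $\F$ are dependent over $\F_q$, so they are the rational points of an $\F_q$-structure.

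\begin{definition}[\textbf{Block forms}]
Fix $\theta\in\K^*$ with $\theta^q=(-1)^{m-1}\theta$. The form of block $i$ is the real form
$$R_i=\theta\det\big(x_jG_i^{(j)}\big)_{0\leq j<m}.$$
\end{definition}

For a polynomial $P$, put $\widetilde P(x)=P(x,x^{(1)},\ldots,x^{(m-1)})$. This map is injective on forms and, if $k=2$, on the polynomials of any fixed multidegree with entries at most $2$. By Moore's formula, up to a constant,
\begin{equation}\label{eq_product}
\widetilde R_i(x)=\prod_{\langle u\rangle\in\Pj^{m-1}(\F_q)}xG_iu.
\end{equation}
By \eqref{eq_msrd}, these $\ell[m]_q$ linear factors are pairwise non-proportional. We restrict forms to a subcode by the substitution $x_j=y_jB^{(j)}$, where $BG$ generates the subcode. This preserves real forms and block forms.

Every form can be written as
$$R=x_{m-2}\,T(R)\,x_{m-1}^\intercal,$$
where $T(R)$ is a $k\times k$ matrix of polynomials in $x_0,\ldots,x_{m-3}$. We write $z=x_{m-3}$, and we let $\E$ be the field generated over $\F$ by $x_0,\ldots,x_{m-4}$.

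For the rest of this section, $k=2$ and $\Delta(R)=\det T(R)$. A nonzero $\Delta(R)$ is a binary quadratic form in $z$ over $\E$.

\begin{lemma}[\textbf{Reducible forms}]\label{lem_red}
A nonzero real form $N$ is reducible over $\F$ if and only if $\Delta(N)=0$. In that case $N=P_0\cdots P_{d-1}$ for a divisor $d=d(N)\geq2$ of $m$, where $P_r$ is irreducible and involves exactly the sites congruent to $r$ modulo $d$. Non-proportional reducible real forms have no common factor, and no three of them are linearly dependent.
\end{lemma}
\begin{proof}
The irreducible factors partition the sites, and $\phi$ permutes them. So the parts are the classes modulo some $d$, and one factor determines $N$ up to a scalar. By Gauss's lemma, $T(N)$ has rank one exactly when the sites $m-2$ and $m-1$ lie in different factors, that is, when $d\geq2$. Finally, if $N$ and $N'$ are reducible and non-proportional, then $T(N)$ and $T(N')$ have different row spaces and different column spaces. Hence $\Delta(N+tN')\neq0$ for $t\neq0$.
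\end{proof}

The \emph{pencil} of two blocks is the $\F_q$-span of their forms. It has $q+1$ members up to scalars. We call it \emph{split} if two members are reducible.

\begin{theorem}[\textbf{Pencil theorem}]\label{th_pencil}
Block forms are irreducible, but the pencil of any two blocks $R_1,R_2$ has a reducible member. If $\Delta(R_1)$ and $\Delta(R_2)$ have a common factor involving $z$, then the pencil is split.
\end{theorem}
\begin{proof}
For a nonzero real form $R$, let $v=x_{m-2}T(R)$. Let $W_R$ be the greatest common divisor of the two entries of $\widetilde v$, which are binary forms of degree $[m-1]_q$. We have $\widetilde R=\widetilde v\cdot x^{(m-1)}$. Using $\phi(R)=R$, and taking $q$th powers, we get
$$\widetilde R=\widetilde v^{(1)}\cdot x\quad\text{and}\quad\widetilde R^q=\widetilde v^{(1)}\cdot x^{(m)}.$$
Write $\widetilde v^{(1)}=W_R^qv'$, where $v'$ has coprime entries, and let $Z=v'\cdot x$. Then $\widetilde R=W_R^qZ$, and $Z$ divides $v'\cdot x^{(m)}=W_R^{q^2-q}Z^q$. Hence $Z$ divides $\det(x,x^{(m)})$, whose zeros are simple and form $\Pj^1(\K)$. Thus $\widetilde R$ has at least $[m]_q-q\deg W_R$ zeros in $\Pj^1(\K)$.

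Since $\widetilde R_i$ is squarefree, $W_{R_i}=1$. So $R_i$ is irreducible, because a factor not involving $x_{m-1}$ would divide $v$. By \eqref{eq_product}, distinct members of the pencil give coprime polynomials $\widetilde R$. Hence the $W_R$ are pairwise coprime. Moreover, adding up zeros over the pencil gives $(q+1)[m]_q-q\sum_R\deg W_R\leq q^m+1$, that is,
\begin{equation}\label{eq_count}
\sum_R\deg W_R\geq2[m-1]_q=2q[m-2]_q+2.
\end{equation}
On the other hand, $v\adj T(R)=\Delta(R)x_{m-2}$. So $W_R$ divides $\widetilde{\Delta(R)}$, and
\begin{equation}\label{eq_upper}
\deg W_R\leq2[m-2]_q\quad\text{if $R$ is irreducible.}
\end{equation}
As $W_{R_1}=W_{R_2}=1$, the inequalities \eqref{eq_count} and \eqref{eq_upper} force a reducible member $N$.

Assume that $N$ is the only one. The other members are $R_1+tN$ for $t\in\F_q$, and $\Delta(R_1+tN)=\Delta(R_1)+t\Theta$ for some polynomial $\Theta$. Since $\deg W_N\leq[m-1]_q$, we have
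\begin{equation}\label{eq_count2}
\sum_{t\in\F_q}\deg W_{R_1+tN}\geq[m-1]_q>q[m-2]_q.
\end{equation}
Let $\mu$ be a common factor of $\Delta(R_1)$ and $\Delta(R_2)$ involving $z$. It divides every $\Delta(R_1+tN)$, and $\deg\widetilde\mu\geq q^{m-3}$. So each cofactor gives a binary form of degree $e=2[m-2]_q-\deg\widetilde\mu\leq[m-2]_q+[m-3]_q$. The $W_R$ are coprime and two of them are trivial, so the sum in \eqref{eq_count2} is at most
$$\deg\widetilde\mu+(q-2)e\leq(q-1)[m-2]_q+(q-3)[m-3]_q<q[m-2]_q.$$
This is a contradiction.
\end{proof}

Split pencils come from linear sets of pseudoregulus type, as we show next.

\begin{proposition}[\textbf{Split pencils}]\label{prop_split}
Let $\PP$ be a split pencil. There is a basis $g,g'$ of $\C$ such that, for every block $i$ with $R_i\in\PP$, we have $g_i'=a_ig_i^{\sigma_i}$ for some $a_i\in\K^*$ and some generator $\sigma_i$ of ${\rm Gal}(\K/\F_q)$. Any one such block determines $\PP$ and the pair $\{\K g,\K g'\}$. The reducible members of $\PP$ have $d=m$.
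\end{proposition}
\begin{proof}
Fix such a block and write $R_i=N-N'$, with $N=\prod_rP_r$ and $N'=\prod_rP_r'$ reducible. Let $L_j$ be the row space of $G_i^{(j)}$, seen as a space of linear functions of $u\in\F^m$. The $L_j$ span all linear functions, since otherwise $G_iu=0$ for some nonzero $u\in\F_q^m$.

We first note that, if $d\geq2$ divides $m$, the spaces $L_j$ with $j$ in one class modulo $d$ are independent. Otherwise, Hilbert's Theorem 90, applied to the space of relations, gives a nonzero codeword $c$ such that all entries of $c_i$ have trace zero over $\F_{q^d}$. Then $c_i$ has rank at most $m-2$, contradicting \eqref{eq_msrd}.

Now substitute $x_j=(b_j,-a_j)$, where $(a_j,b_j)^\intercal=G_i^{(j)}u$. Then $R_i$ vanishes, so $\prod_rP_r(u)=\prod_rP'_r(u)$. By the previous paragraph, all these factors remain irreducible. Unique factorization gives $d(N)=d(N')=d$, and shows that $P_0(u)$ is proportional to some $P'_\kappa(u)$. Here $\kappa\not\equiv0\pmod d$, since $N$ and $N'$ are coprime.

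We claim that two distinct $L_j$ meet nontrivially. This is clear if $d=m$, so let $d<m$. Suppose that $P_0(u)$ is invariant under a translation $u\mapsto u+w$. Its derivatives along $w$ in the separate sites have different multidegrees, so each of them vanishes. As $P_0$ is irreducible and involves at least two sites, $w$ is annihilated by $E=\bigoplus_{j\equiv0}L_j$. The converse is clear, and the same argument applies to $P_\kappa'$. Hence $E=\bigoplus_{j\equiv\kappa}L_j$. Conjugating, $E$ contains all $L_j$ with $j$ divisible by $\gcd(\kappa,d)$. By independence, this gcd is $1$, so $\dim E=m$ and $d=2$.

Thus $P_0(u)$ and $P_0'(u)$ are proportional to $P_1'(u)$ and $P_1(u)$, and both vanish on the annihilator of $L_1$. This annihilator has codimension two, so it is an irreducible component of $\{P_0(u)=P'_0(u)=0\}$. It is therefore stable under the connected torus that scales the $L_j$, $j$ even, independently. So $L_1$ meets one of these $L_j$, which proves the claim.

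By the claim, the projection of $\C$ to block $i$ contains $h\neq0$ and $h^\sigma$, for some automorphism $\sigma\neq1$. Its nonzero words have rank at least $m-1>m/2$, so $h$ and $h^\sigma$ are independent. Hence $h$ has rank $m$. As $h^\sigma-h$ has rank at least $m-1$, the fixed field of $\sigma$ is $\F_q$. In the coordinates $x_j=(s_j,t_j)$ given by the basis $h,h^\sigma$, we have, up to constants,
\begin{equation}\label{eq_standard}
R_i=\prod_js_j\pm\prod_jt_j\quad\text{and}\quad\Delta(R_i)=\prod_{j\leq m-3}s_jt_j.
\end{equation}
So $\Delta(R_i)$ determines the two codewords that project to $h$ and $h^\sigma$, up to scalars and order. Finally, $\Delta(aN+bN')$ is $ab$ times a fixed polynomial. Hence all blocks of $\PP$ give the same two codewords, and $\PP$ is spanned by multiples of $\prod_js_j$ and $\prod_jt_j$.
\end{proof}

\begin{corollary}\label{cor_unique}
A two-dimensional LRS code determines its normalized operator up to a scalar.
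\end{corollary}
\begin{proof}
By \eqref{eq_standard}, the code $\langle g,Xg\rangle$ determines the pair $\{\K g,\K Xg\}$. Since the $g_i$ have rank $m$, an ordering of this pair determines $X$ up to a scalar. The other ordering gives $X^{-1}$.
\end{proof}

\section{The span of the block forms}\label{sec_span}

Forms live in a space of dimension $k^m$. In this section, we show that the block forms of a long MSRD code span only $k$ dimensions. We regard nonzero forms as projective points.

\begin{theorem}[\textbf{Collinearity}]\label{th_col}
If $k=2$ and $\ell\geq107$, then all block forms lie in one pencil.
\end{theorem}
\begin{proof}
Assume that they do not.

\emph{Step 1: No pencil contains four blocks.} Let $R_1,\ldots,R_4$ lie in a pencil that does not contain the block $R_0$. By Theorem~\ref{th_pencil}, the plane that they span contains five distinct reducible forms: one in this pencil, and one in each pencil $\langle R_0,R_j\rangle$. No three are collinear, so they lie on a unique conic. Each coefficient of $\Delta$ is a quadratic form on the plane vanishing at these five points. Hence $\Delta(R_0)$, $\Delta(R_1)$ and $\Delta(R_2)$ are proportional. By Theorem~\ref{th_pencil}, $R_1$ lies in two split pencils, contradicting Proposition~\ref{prop_split}.

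Fix a block $R_0$, and take blocks $R_j$ lying in distinct pencils through $R_0$. Scale them so that $R_j=R_0+N_j$ with $N_j$ reducible. For $j\neq h$, there is a reducible form
\begin{equation}\label{eq_triangle}
N_{jh}=R_j-\mu_{jh}R_h=(1-\mu_{jh})R_0+N_j-\mu_{jh}N_h.
\end{equation}
We may take $\mu_{hj}=\mu_{jh}^{-1}$, and $\mu_{jh}\neq1$ by Lemma~\ref{lem_red}. Write $\Delta_j=\Delta(R_j)$.

\emph{Step 2: At most $12$ of the $N_j$ have $d(N_j)\geq3$.} Suppose that $13$ do. The factor of $N_j$ that involves $z$ does not involve $x_{m-2}$ or $x_{m-1}$. So it has a zero $z=\xi_j\in\Pj^1(\E)$, and these zeros are distinct by Lemma~\ref{lem_red}. At $z=\xi_j$ we have $T(R_j)=T(R_0)$. Hence the polynomial $\det(T(R_0)-yT(R_h))$, evaluated at $\xi_j$, vanishes both at $y=1$ and at $y=\mu_{jh}$. This gives $\Delta_0(\xi_j)=\mu_{jh}\Delta_h(\xi_j)$, and therefore
\begin{equation}\label{eq_recip}
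\Delta_h(\xi_j)\Delta_j(\xi_h)=\Delta_0(\xi_j)\Delta_0(\xi_h).
\end{equation}
Keep $11$ indices with $\Delta_0(\xi_j)\neq0$. Each block lies in at most one split pencil, and that pencil contains at most three blocks. By Theorem~\ref{th_pencil}, we can thus choose a set $A$ of four indices such that the $\Delta_j$, $j\in A$, are pairwise coprime as forms in $z$.

There are nonzero $\gamma_j\in\E$ with $\sum_{j\in A}\gamma_jF(\xi_j)=0$ for all binary quadratic forms $F$. Take $F=\Delta_h$, for each of the other seven indices $h$. By \eqref{eq_recip}, the sextic
$$\sum_{j\in A}\gamma_j\Delta_0(\xi_j)\prod_{j'\in A\setminus\{j\}}\Delta_{j'}$$
vanishes at seven points, so it is zero. Then each $\Delta_j$ divides the product of the other three, a contradiction.

\emph{Step 3: Conclusion.} By Steps 1 and 2, each block is joined to at most $24$ others by pencils having a reducible member with $d\geq3$. Since $4+4\cdot24+\binom42<107$, we can choose greedily five blocks, no three collinear, such that all reducible members of their pencils have $d=2$. In particular, $m$ is even.

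View a form as a matrix, with rows indexed by the monomials in the even sites and columns by those in the odd sites. Forms with $d=2$ have rank one. By irreducibility and \eqref{eq_triangle}, each of the five blocks has rank $2$ or $3$.

Suppose that two of them, $R_0$ and $R_1=R_0+N_1$, have rank $2$. Then one of the two factors of $N_1$ lies in the column or row space of $R_0$. Applying $\phi$, both do. So $T(R_i)=U^\intercal H_iV$ for $i=0,1$, where $U$ and $V$ are fixed $2\times2$ matrices and the $H_i$ are constant. Hence $\Delta_0$ and $\Delta_1$ are proportional, and the pencil is split. Its reducible members then have $d=m>2$, a contradiction.

We may thus assume that $R_0$ has rank $3$. Write $N_j=P_j\otimes P_j'$ for $j\in[4]$. Equation \eqref{eq_triangle} expresses $R_0$ as a sum of three matrices of rank one. Hence $P_j$ and $P'_j$ lie in the column and row spaces of $R_0$. Moreover, for the pairing between these spaces given by the inverse of $R_0$, we have $\langle P'_j,P_h\rangle\neq0$ if and only if $j=h$. So $P_1,\ldots,P_4$ are independent vectors in a space of dimension three, which is absurd.
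\end{proof}

\begin{corollary}[\textbf{Dimension two}]
If $k=2$ and $\ell\geq\max\{107,q/2\}$, then $\C$ has a basis $g,g'$ with $g'_i=a_ig_i^{\sigma_i}$ for all $i$, where the $\sigma_i$ are generators of the Galois group.
\end{corollary}
\begin{proof}
If the common pencil were not split, then \eqref{eq_upper} and \eqref{eq_count2} would give $2(q-\ell)>q$. Now apply Proposition~\ref{prop_split}.
\end{proof}

\begin{proposition}[\textbf{Dimension of the span}]\label{prop_span}
Let $k\geq2$ and $\ell\geq105+k$. Then the $\F$-span $\NN$ of the block forms has dimension $k$, and any $k$ block forms are a basis of it.
\end{proposition}
\begin{proof}
Given $k$ blocks, some codeword has nonzero kernel in any prescribed $k-1$ of them. By \eqref{eq_msrd}, it has full rank in all other blocks. Hence the $k$ forms are independent.

For spanning we use induction, starting from Theorem~\ref{th_col}. Let $k\geq3$ and $j>k$. For nonzero $u$ in block $1$, we have $R_j=\sum_{i=2}^kb_i(u)R_i$ on $\C_u$. Fix $i\in\{2,\ldots,k\}$, and fix nonzero vectors $u_h$ in the blocks $h\in\{2,\ldots,k\}\setminus\{i\}$. Then $b_i(u)=\widetilde R_j(x)/\widetilde R_i(x)$, where $xG\neq0$ annihilates $u$ and all the $u_h$. On one of the subcodes $\C_{u_h}$, the form $R_j$ is a fixed combination of the $R_n$ with $n\in[k]\setminus\{h\}$. The above quotient is the coefficient of $R_i$ in it, so $b_i(u)=b_i$ does not depend on $u$. Therefore $\widetilde R_j-\sum_ib_i\widetilde R_i$ is divisible by all the linear factors of $\widetilde R_1$. Comparing degrees, it is a constant multiple of $\widetilde R_1$.
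\end{proof}

Consequently, if $k\geq3$ and $u\neq0$ lies in block $i$, then restriction to $\C_u$ is the projection of $\Pj(\NN)$ from the point $R_i$.

\section{Codes of dimension three, four and five}\label{sec_curves}

In this section, we show that the points $R_i$ lie on a rational curve, and that conics correspond to LRS codes. We assume that $q\geq100$, $3\leq k\leq5$ and $\ell\geq105+k$. If $k=3$ and $u\neq0$ lies in block $i$, then $\PP_u$ denotes the pencil that contains the forms of the other blocks of $\C_u$.

We start with LRS codes. The forms $S_\lambda$ below are the values of the reduced norm of a skew polynomial, see \cite{caruso}.

\begin{lemma}\label{lem_lrs}
Let $\C=\langle g,Xg,X^2g\rangle$ be LRS for $X$, with any number $\ell\geq5$ of blocks.
\begin{enumerate}
\item The $R_i$ lie on a conic.
\item If a rational point of this conic vanishes on a two-dimensional subcode $\C'$, then $\delta_X(\C')\leq1$.
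\item The code determines its normalized operator up to a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=f_0g+f_1Xg+f_2X^2g$ and $\lambda=\Nm(a_i)$. On block $i$, the vectors $g,\ldots,X^{m-1}g$ form a basis and $X^mg=\lambda g$. Also, $c,\ldots,X^{m-1}c$ are fixed multiples of the conjugates of $c_i$. So $R_i$ is proportional to the determinant $S_\lambda$ of the following matrix. Row $j$, for $0\leq j<m$, has entries $f_0^{\sigma^j},f_1^{\sigma^j},f_2^{\sigma^j}$ in the columns $j,j+1,j+2$ modulo $m$, and the entries that wrap around are multiplied by $\lambda$.

Only two rows involve $\lambda$. Thus $S_\lambda$ is quadratic in $\lambda$, with constant term $S_0=\Nm(f_0)$ and leading coefficient $S_\infty=\pm\Nm(f_2)$. This parametrizes a conic. The parametrization sends the rational values $\Nm(a_i)$ to rational points, so it is defined over $\F_q$.

For $\lambda\in\F_q^*$, the form $S_\lambda$ belongs to a block whose norm is $\lambda$. By \eqref{eq_product}, the linear factors of $\widetilde S_\lambda$ have the shape $f_0+\gamma f_1+\gamma^{1+\sigma}f_2$. The kernel of such a factor is $\langle h,Xh\rangle$, where $h=Xg-\gamma g$. For $\lambda=0$ and $\lambda=\infty$, take $h=Xg$ and $h=g$. This proves Item 2.

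If $u\neq0$ lies in block $i$, then $\C_u$ is LRS for $X$ on the other blocks, by Item 2 and Lemma~\ref{lem_rec}. Item 3 follows from Corollary~\ref{cor_unique} by varying $i$.
\end{proof}

\begin{lemma}\label{lem_plane}
Let $k=3$. If $\PP_u$ is split for all nonzero $u$ in two given blocks, then $\C$ is LRS.
\end{lemma}
\begin{proof}
Let block $1$ be one of the two. The $[m]_q$ subcodes $\C_u$ that it defines are distinct. By Proposition~\ref{prop_split}, each has a basis $g,g'$ with $g'_i=a_ig_i^{\sigma_i}$ for $i\geq2$, where all the data depend on $u$. Note that $\C$ projects injectively to each block.

We first find a two-dimensional subspace $A\subseteq\C$ and a semilinear injection $Y:A\to\C$ such that $g\in A$ and $g'\in\K Yg$ for at least $n$ of these subcodes, where $n/(m-1)\geq q^{m-1}/m^2$. The corresponding points $\K g$ are then distinct.

If $m\geq4$, at least $n=[m]_q/m$ subcodes share the same $\sigma_2=\sigma$. Let $A$ be the space of $c\in\C$ such that $c_2^\sigma$ is block $2$ of a codeword, and let $Yc$ be that codeword. Then $A$ contains all these $g$. Also, $A\neq\C$ by Lemma~\ref{lem_rec}, applied to block $2$ alone.

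If $m=3$, two of $\sigma_2,\sigma_3,\sigma_4$ agree for each subcode. After relabelling blocks, and swapping $g$ and $g'$ if needed, we have $\sigma_2=\sigma_3=\sigma$ for at least $[3]_q/3$ subcodes, where $\sigma$ is the Frobenius map. The projection of $\C$ to blocks $2$ and $3$ is $\{(y,yM):y\in\K^3\}$, with $M$ invertible. For these subcodes, the vectors $g_2^\sigma$ are non-proportional eigenvectors of $M(M^\sigma)^{-1}$. This matrix is not scalar, by Lemma~\ref{lem_rec}. So all but at most one of these vectors lie in a two-dimensional eigenspace. Let $A$ consist of the $c$ with $c_2^\sigma$ in that eigenspace, and define $Y$ as before. We may take $n=[3]_q/3-1$.

Now fix $i\geq3$. At least $q^{m-1}/m^2>q^{\lfloor m/2\rfloor}+1$ of the $n$ subcodes share the same $\sigma_i=\tau$. Their words $g$ span $A$. So $(Y_ic)_i=c_i^\tau$ defines a semilinear bijection $Y_i:A\to YA$, and $Y^{-1}Y_i$ fixes all these points $\K g$. A nontrivial collineation of $\Pj^1(\K)$ that is linear over $\F_q$ has at most $q^{\lfloor m/2\rfloor}+1$ fixed points. Hence $\tau=\sigma$, and $Y_i$ is a multiple of $Y$. Thus $Y$ is given by an operator on the blocks $i\geq2$, and deleting block $1$ gives a code of defect at most one.

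The same holds for the second given block. By Lemmas~\ref{lem_rec} and~\ref{lem_lrs}, the two normalized operators agree on their common blocks after scaling. Lemmas~\ref{lem_glue} and~\ref{lem_rec} finish the proof.
\end{proof}

\begin{definition}[\textbf{Rank-two locus}]
Let $\D\subseteq\Pj(\NN)$ be the subscheme of forms $Z$ such that all $3\times3$ minors of $T(Z)$ vanish identically in $x_0,\ldots,x_{m-3}$.
\end{definition}

This scheme is defined by cubics. So it has at most $3^{k-1}$ isolated points, by B\'ezout's inequality \cite[Ex.~12.3.1]{fulton}. Suppose that the rows $x_jG_i^{(j)}$, $j\leq m-3$, are independent, and let $u,u'$ be a basis of their annihilator. Then $T(R_i)$ is a nonzero multiple of
\begin{equation}\label{eq_T}
\big(G_i^{(m-2)}u\big)\big(G_i^{(m-1)}u'\big)^\intercal-\big(G_i^{(m-2)}u'\big)\big(G_i^{(m-1)}u\big)^\intercal.
\end{equation}
In particular, $R_i\in\D$. To \emph{specialize at} a codeword $c=xG$ means to put $x_j=x^{(j)}$.

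\begin{lemma}\label{lem_local}
Let $i\neq j$.
\begin{enumerate}
\item If $k=3$, then the tangent space of $\D$ at $R_i$ lies in a line that misses $R_j$.
\item If $k\geq4$, then the line $R_iR_j$ meets $\D$ exactly in the two reduced points $R_i$ and $R_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item 1, specialize at $c=xG$ with $\dim\ker c_i=2$. By \eqref{eq_moore}, we may take a basis $u,u'$ of $\ker c_i$ in \eqref{eq_T}. So $T(R_i)$ has rank two, with left and right kernels spanned by $x^{(m-2)}$ and $x^{(m-1)}$. The derivative of $\det T$ at $R_i$ in the direction $Z$ is therefore a nonzero multiple of $\widetilde Z(x)$. It is nonzero for $Z=R_j$, by \eqref{eq_msrd}.

For Item 2, specialize at $c=xG$ with $\dim\ker c_i=2$ and $\dim\ker c_j=1$. Let $u,u'$ be as before. For block $j$, let $v,v'$ be a basis of the annihilator, with $v\in\ker c_j$. Let $n\in\{m-2,m-1\}$. The vectors $G_i^{(n)}u$, $G_i^{(n)}u'$ and $G_j^{(n)}v$ are independent by \eqref{eq_msrd}, and $x^{(n)}$ annihilates them. It does not annihilate $G_j^{(n)}v'$, by \eqref{eq_moore}. So these four vectors are independent. By \eqref{eq_T}, $T(sR_i+tR_j)$ is equivalent to ${\rm diag}(s,s,t,t)$ padded with zeros.
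\end{proof}

\begin{theorem}[\textbf{Conic or cubic}]\label{th_plane}
Let $k=3$. All the $R_i$ are smooth points of an irreducible rational curve $\X\subseteq\D$ of degree $2$ or $3$. If $\X$ is a conic, then $\C$ is LRS.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_local}, $\D$ is not the whole plane. It has at most nine isolated points, and no three of the $R_i$ are collinear. So some irreducible conic or cubic $\X\subseteq\D$ contains at least $\ell-11$ of the $R_i$. A cubic equals $\D$, and hence contains them all. Smoothness follows from Lemma~\ref{lem_local}.

Let $Z$ be the generic point of $\X$. As $T(Z)$ has rank two, we can write $\adj T(Z)=\beta^\intercal\alpha$. Here $\alpha$ and $\beta$ are vectors of polynomials over $\F(\X)$, and $\beta$ is primitive and spans the right kernel. Their degrees in $z$ add up to two. We claim that both degrees are one.

For a block $i$, let $U$ be the annihilator over $\E$ of the rows $x_jG_i^{(j)}$, $j\leq m-4$. It has dimension three, and $G_i^{(n)}$ is injective on it for $n\in\{m-3,m-1\}$. To see this, specialize at $c=xG$ with $\dim\ker c_i=2$. The image of $\ker c_i$ under $G_i^{(n)}$ has dimension two and is annihilated by $x^{(n)}$, while the image of $U$ is not, by \eqref{eq_moore}. It follows from \eqref{eq_T} that the right kernel of $T(R_i)$ is spanned by $zM_i$, for an invertible matrix $M_i$ over $\E$.

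Having a nonzero kernel vector independent of $z$ is a closed condition, and it fails at $R_i$. So $\beta$ involves $z$. Having a nonzero kernel vector linear in $z$ is expressed by $9\times9$ minors, which have degree $9$ in $Z$. They vanish at more than $27$ points of $\X$, hence on $\X$. This proves the claim.

Take two blocks on $\X$. If all their pencils $\PP_u$ are split, then $\C$ is LRS by Lemma~\ref{lem_plane}. By Lemma~\ref{lem_lrs} and B\'ezout's theorem, $\X$ is then a conic containing all the $R_i$.

Otherwise, let $u$ lie in one of these blocks, say block $1$, with $\PP_u$ not split. Let $N$ be the reducible member of $\PP_u$. The restriction of $Z$ to $\C_u$ is proportional to $R_2+tN$, where $t\in\F(\X)$ is the projection from $R_1$. Thus $\deg t=\deg\X-1$. We have $\Delta(R_2+tN)=\Delta(R_2)+t\Theta$, where $\Delta(R_2)$ and $\Theta$ are coprime quadratic forms in $z$, by Theorem~\ref{th_pencil}.

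On the other hand, let $w=G_1u$. Up to a scalar, $\Delta(R_2+tN)$ is the restriction of
$$(w^{(m-1)})^\intercal\,\adj T(Z)\,w^{(m-2)}=(\beta w^{(m-1)})(\alpha w^{(m-2)}),$$
a product of two linear forms in $z$. So it has a zero $\rho\in\Pj^1(\E(\X))$, and $t=-\Delta(R_2)(\rho)/\Theta(\rho)$. Hence $\deg t=2\deg\rho$. This forces $\deg\X=3$ and $\deg\rho=1$, so $\X$ is a rational cubic.
\end{proof}

\begin{theorem}[\textbf{The curve of a code}]\label{th_curve}
Let $3\leq k\leq5$. All the $R_i$ are smooth points of an irreducible rational curve $\X\subseteq\D$ of degree at most $k$, defined over $\F_q$. If $k\geq4$, the projection from $R_i$ maps $\X$ birationally onto the curve of $\C_u$, for any nonzero $u$ in block $i$.
\end{theorem}
\begin{proof}
We prove by induction, in addition, that the tangent space of $\D$ at each $R_j$ has dimension at most one. The case $k=3$ is given by Lemma~\ref{lem_local} and Theorem~\ref{th_plane}. Let $k\geq4$. The projection $\pi$ from $R_i$ maps $\D\setminus\{R_i\}$ into the scheme $\D'$ of $\C_u$. By Lemma~\ref{lem_local}, it is injective on the tangent space at $R_j$ for $j\neq i$. This gives the bound on tangent spaces.

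Since $\ell>81$, some block, say $R_2$, is not isolated in $\D$. So it is a smooth point of a curve $\X\subseteq\D$. Let $i\neq2$. By Lemma~\ref{lem_local}, $\pi$ is unramified on $\X$ at $R_2$, and $\pi(R_2)$ has no other preimage on the normalization of $\X$. So $\pi$ maps $\X$ birationally onto the only curve of $\D'$ through $\pi(R_2)$, which is the curve of $\C_u$.

That curve contains $\pi(R_j)$ for all $j\neq i$. So the line $R_iR_j$ either meets $\X$ outside $R_i$ or is tangent to $\X$ at $R_i$. By Lemma~\ref{lem_local}, $R_j\in\X$. Varying $i$, all blocks lie on $\X$, the argument also applies to $i=2$, and $\deg\X=\deg\pi(\X)+1\leq k$. Finally, $\X$ has more than $25$ rational points, so it equals its Frobenius conjugate.
\end{proof}

The normalization of $\X$ is $\Pj^1$ over $\F_q$. The blocks thus define distinct points of $\Pj^1(\F_q)$, up to the action of ${\rm PGL}_2(q)$. We call them the \emph{marks} of the code.

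\section{The length $\ell$ vs the field size $q$}\label{sec_main}

In this section, we pass from small dimensions to all dimensions.

\begin{theorem}[\textbf{Classification of long MSRD codes}]\label{th_main}
Let $m\geq3$ and
$$\ell\geq\max\{228,\ q/2+20\ln q\}.$$
Every $\F_{q^m}$-linear MSRD code $\C\subseteq(\F_{q^m}^m)^\ell$ of dimension $3\leq k\leq\ell m-3$ is a linearized Reed--Solomon code.
\end{theorem}
\begin{proof}
The bound $\ell\leq2q-3$ \cite[Th.~7.2]{osr} gives $q\geq100$. If $X'$ is obtained from $X$ by inverting the $a_i$, then $(X\C)^\perp=X'\C^\perp$, so $\delta_X(\C)=\delta_{X'}(\C^\perp)$. By Lemma~\ref{lem_rec} and duality, we may therefore assume that $k\leq\ell m/2$.

We say that a tuple $\LL$ has \emph{corank} $s$ if $\rk(\LL)=k-s$. Two tuples of corank $s$ are \emph{adjacent} if they contain a common tuple of corank $s+1$. Let $|B|\leq\ell/2$. Then tuples of any given corank avoiding $B$ exist. Exchanging one vector at a time, any two of them are joined by a chain of adjacent ones avoiding $B$.

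If $\LL$ has corank $3$, $4$ or $5$ and $|J(\LL)|\geq110$, let $\X_\LL$ be the curve of $\C_\LL|_{J(\LL)}$. Let $\LL$ have corank $3$ or $4$, and let $\M\subseteq\LL$ have corank one more. By Proposition~\ref{prop_span}, restriction from $\C_\M$ to $\C_\LL$ is the projection from a rational point. The image of $\X_\M$ shares at least $110$ points with $\X_\LL$, so it equals $\X_\LL$. Since $\deg\X_\M\leq5$, we deduce that
\begin{equation}\label{eq_birational}
\X_\M\longrightarrow\X_\LL\ \text{ is birational whenever }\deg\X_\LL\geq3.
\end{equation}

\emph{Step 1: Global marks.} Consider the tuples $\LL$ of corank $\min\{k,4\}$ with $|J(\LL)|\geq110$. If $k\leq4$, there is only one. Otherwise, their curves span $\Pj^3$, so \eqref{eq_birational} applies. Hence, for four given blocks, the cross-ratio of their marks is the same for all $\LL$ avoiding a fixed set of $110$ blocks that contains the four. This set may be changed one block at a time, because $111\leq\ell/2$. So the cross-ratio depends only on the four blocks.

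Any seven blocks are avoided by a common such $\LL$. Sending three fixed blocks to $0,1,\infty$, we therefore obtain distinct points $p_1,\ldots,p_\ell\in\Pj^1(\F_q)$ that give the marks of every $\X_\LL$. By \eqref{eq_birational}, they also give the marks in corank $3$ whenever the curve is a cubic.

\emph{Step 2: A set of blocks that detects all involutions.} The group ${\rm PGL}_2(q)$ has at most $q^2$ involutions, each with at most $(q+3)/2$ orbits on $\Pj^1(\F_q)$. So each involution swaps at least $\ell-(q+3)/2\geq20\ln q-3/2$ disjoint pairs of marks.

Put each block in a set $I$ independently with probability $1/3$. The probability that some involution swaps no two marks of $I$ is at most $q^2(8/9)^{20\ln q-3/2}<1/4$. By Markov's inequality, $|I|\geq0.45\,\ell$ has probability less than $3/4$. Adding blocks if necessary, we obtain a set $I$ with
$$110\leq|I|\leq\ell/2-4$$
such that every involution swaps two marks of $I$.

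\emph{Step 3: If $\LL$ has corank $3$ and $J(\LL)\supsetneq I$, then $\X_\LL$ is a conic.} Suppose that it is a cubic, and project it from $R_j$, where $j\in J(\LL)\setminus I$. This map has degree two and is defined over $\F_q$. It is separable, since it is unramified at the other blocks by Lemma~\ref{lem_local}. Its involution swaps two marks $p_i,p_{i'}$ with $i,i'\in I$. Then $R_i$, $R_{i'}$ and $R_j$ are collinear, contradicting Proposition~\ref{prop_span}.

By Theorem~\ref{th_plane}, $\C_\LL|_{J(\LL)}$ is LRS for a normalized operator $X_\LL$. We scale it so that $a_{i_0}=1$ for a fixed $i_0\in I$, which makes it unique. If $k=3$, we are done. So let $k\geq4$.

\emph{Step 4: A global operator.} Let $B=I\cup\{i_1,i_2\}$, where $i_1,i_2\notin I$ are distinct. Let $\M$ have corank $4$, and let $\LL\supseteq\M$ have corank $3$ and avoid $B$. Take $i\in\{i_1,i_2\}$ and a nonzero $u$ in block $i$. By Step 3, $\X_{\M+u}$ is a conic. So $\X_\M$ is a twisted cubic, by Theorem~\ref{th_curve}.

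Restriction to $\C_\LL$ is the projection from a rational point $Z$, and it maps $\X_\M$ onto a conic. Comparing degrees, $Z\in\X_\M$. Also $Z\neq R_i$, since $R_i$ does not vanish on $\C_\LL$. So $Z$ restricts to a rational point of $\X_{\M+u}$ that vanishes on $\C_{\LL+u}$. Likewise, $R_i$ is a rational point of $\X_\LL$ that vanishes on $\C_{\LL+u}$. By Lemmas~\ref{lem_lrs} and~\ref{lem_rec}, the code $\C_{\LL+u}$ is LRS on $J(\LL)\setminus\{i\}$ both for $X_{\M+u}$ and for $X_\LL$. By Corollary~\ref{cor_unique}, these operators agree there.

Using both choices of $i$, we conclude that adjacent tuples of corank $3$ avoiding $B$ have operators that agree on their common blocks. For each $j$, the tuples avoiding $B\cup\{j\}$ are joined by chains. Hence all the $X_\LL$ are restrictions of a single operator $X$ on $(\K^m)^\ell$. Its norms are distinct, because some such tuple avoids $B\cup\{j,j'\}$ for any $j$ and $j'$.

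\emph{Step 5: Induction on the corank.} We prove that $\C_\LL|_{J(\LL)}$ has defect at most one for every $\LL$ of corank at least $3$ that avoids $B$. Corank $3$ is given by Step 4, so let the corank be larger.

Let $w,w'$ lie in blocks outside $B$, be independent modulo $\LL$, and satisfy $J(\LL+w)=J(\LL+w')=J'$. We claim that $\C_\LL|_{J'}$ has defect at most one. This code is $A+A'$, where $A=\C_{\LL+w}|_{J'}$ and $A'=\C_{\LL+w'}|_{J'}$ have defect at most one by induction. If $A$ is the whole space, the claim is trivial. Otherwise, $A\cap A'$ contains $\C_{\LL+w+w'}|_{J'}\neq0$, so it has positive defect by Lemma~\ref{lem_rec}. The claim follows from the dimension inequality
$$\delta_X(A+A')+\delta_X(A\cap A')\leq\delta_X(A)+\delta_X(A').$$

Let $e=\sum_{i\notin J(\LL)}(m-\dim\LL_i)$. If $e\geq2$, we choose $w$ and $w'$ in blocks outside $J(\LL)$. Then $J'=J(\LL)$, and we are done. If $e\leq1$, fewer than $\ell/2$ blocks lie outside $J(\LL)$, so there are distinct $j,j'\in J(\LL)\setminus B$. Choosing both $w$ and $w'$ in block $j$, and then both in block $j'$, gives defect at most one on $J(\LL)\setminus\{j\}$ and on $J(\LL)\setminus\{j'\}$. Moreover, $\dim\C_\LL<(|J(\LL)|-2)m$, since $k+e+2m<\ell m$. So Lemma~\ref{lem_glue} completes the induction.

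For $\LL=0$ we obtain $\delta_X(\C)\leq1$, and $\C$ is LRS by Lemma~\ref{lem_rec}.
\end{proof}

\begin{corollary}[\textbf{The MSRD and MOSRD conjectures}]\label{cor_conj}
Let $r\geq1$ and $m=n_1=\cdots=n_\ell\geq3$. If there is an $\F_{q^m}$-linear MOSRD code in $\F_{q^m}^{r\times\ell m}$ of dimension $2\leq k\leq r\ell m-2$, then
$$\ell\leq\max\{q-1,\,227\}.$$
In particular, the conjectures of \cite{astore} and \cite{osr} on square blocks hold for all $m\geq3$ and all $q\geq229$. For these fields, the only linear MSRD codes with $q-1$ blocks and $3\leq k\leq(q-1)m-3$ are the linearized Reed--Solomon codes.
\end{corollary}
\begin{proof}
For $r\geq2$, the bound is \cite[Th.~7.2]{osr}. For $r=1$, MOSRD means MSRD. If $k=2$, then \eqref{eq_product} gives $\ell[m]_q\leq q^m+1$, so $\ell\leq q-1$. The case $k=\ell m-2$ follows by duality. In the other cases, $\ell\geq\max\{q,228\}$ implies $\ell\geq q/2+20\ln q$. Then Theorem~\ref{th_main} gives $\ell\leq q-1$, a contradiction. Finally, $q-1\geq\max\{228,\,q/2+20\ln q\}$ for $q\geq229$.
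\end{proof}

\begin{remark}[\textbf{Sharpness}]\label{rem_sharp}
For odd $q$, there are linear twisted LRS codes that are MSRD and have $(q-1)/2$ blocks, obtained by taking the squares of $\F_q^*$ as norms \cite[Th.~6.3]{neri}. If $3\leq k\leq m-2$, their projection to one block is a twisted Gabidulin code that is not equivalent to a generalized Gabidulin code \cite{sheekey}. So they are not LRS, and the threshold in Theorem~\ref{th_main} is optimal up to the logarithmic term when $q$ is large and odd.
\end{remark}

We have not optimized the constant $228$. Theorem~\ref{th_pencil} holds for every $q\geq3$, and the size of the constant comes mainly from Theorem~\ref{th_col} and from the use of B\'ezout's inequality. Our arguments need a third site, so they do not apply to $m=2$, where the exceptional code of \cite{astore} occurs.

\end{document}
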